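# Information, Estimation and the Capacity of Semi-martingale Broadcast Channels with Degraded Message Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relations between information and estimation hold for a large family of continuous-time channels, but their use in broadcasting has mostly been confined to receivers that are ordered by their noise. We use them to solve a broadcast problem with no such order. The channel has two parallel components, each of $K$ receivers has an arbitrary pair of signal-to-noise ratios, and each receiver wants a prefix of one message. When both components are white Gaussian, we determine the capacity region for every number of receivers and message levels. The region is a polytope, attained by explicit codes whose sub-messages lie on a grid and are shared between the components. The same codes work for general semi-martingale components with finite alphabets, so white Gaussian noise is the worst case, and an example shows that jumps can strictly enlarge the region. We also characterize mutual information as a function of two signal-to-noise ratios. Finally, we prove that superposition coding is optimal for Gaussian receivers of any dimension when all but one want the whole message.

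## I. Introduction

The mutual information between the input and the output of the white Gaussian channel $dY_t=\sqrt{s}\,X_t\,dt+dW_t$ has two descriptions in terms of estimation. Duncan [1] expressed it through the filtering error. Guo, Shamai and Verdú [2] expressed its derivative in the signal-to-noise ratio (SNR) through the smoothing error:

$$
I(X^T;Y^T)=\frac s2\int_0^T \mathbb E\big(X_t-\mathbb E[X_t|Y^t]\big)^2dt,\qquad
\frac{\partial I}{\partial s}=\frac12\int_0^T \mathbb E\big(X_t-\mathbb E[X_t|Y^T]\big)^2dt. \tag{1}
$$

Jiao, Venkat and Weissman [3] extended the first identity to semi-martingale channels, in which the input modulates both a drift and the intensities of jumps. They also identified the estimation loss as the predictable part of the log-likelihood ratio.

One purpose of such identities is to determine capacities, as Kadota, Zakai and Ziv [4] and Kabanov [5] did for a single receiver. This paper does so for an arbitrary number of unordered receivers. We first review the relevant work.

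*1) Degraded message sets.* Suppose that each receiver wants a prefix of the same message, as in scalable video. Körner and Marton [6] found the capacity region for two receivers, and El Gamal [7] solved the two-receiver product of unmatched degraded channels. Beyond two receivers the general problem has remained open [8]. Exact results such as [9], [10] assume an order between some of the receivers. Without one, superposition coding can fail for three receivers on a product of two erasure channels [11]. The same problem underlies layered transmission over parallel slowly fading channels, where each fading state acts as a receiver [12]–[14].

*2) Converses through estimation.* The second identity in (1) gives converses for Gaussian broadcast channels by following the smoothing error along increasing SNRs [15], [16]. To compare unordered receivers we use a second-order fact: mutual information is *jointly* concave in the SNRs of parallel Gaussian channels [17]. Kireeva and Mourrat [18] showed that this concavity can fail for non-Gaussian channels.

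It is natural to ask whether these relations contain everything a converse needs, so that whatever they permit can be achieved by a code. For two white Gaussian components the answer is yes. Our contributions are as follows.

1. We determine the capacity region with degraded message sets for any number of receivers with arbitrary SNR pairs (Theorem 1).
2. We characterize the functions of two SNRs that are limits of mutual information rates (Theorem 2).
3. For Gaussian receivers of any dimension and any finite input alphabet, we solve the case in which all receivers but one want the whole message (Theorem 3).
4. We show that jumps never shrink the region of Theorem 1 and can strictly enlarge it (Theorems 1 and 4).

Several ingredients are borrowed. Lemmas 1 and 2 are known. The signal sets are Wyner's [19], and the code develops indirect decoding [9] and two-dimensional layering [12], [13]. The conjugate function in Lemma 3 is the canonical pricing function of multi-good mechanism design, whose submodularity is studied in [20], [21]. The new steps are the conversion of this function into a code and the proof that the code meets all nested demands at once.

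Section II gives the model, Section III the results, Section IV the proofs, and Section V concluding remarks.

## II. Preliminaries

Information is measured in nats. For vectors, $\le$, $\vee$ and $\wedge$ act coordinatewise.

### A. Semi-martingale components

A *component* consists of a finite input alphabet $\mathcal X$, a finite set $\mathcal Z$ of jump types, and maps $\beta:\mathcal X\to\mathbb R$ and $\lambda:\mathcal X\times\mathcal Z\to[0,\infty)$. An input is a measurable path $x:[0,T]\to\mathcal X$. At SNR $s\ge0$ the receiver observes

$$dY_t=\sqrt s\,\beta(x_t)\,dt+dW_t,$$

together with independent Poisson processes of intensities $s\lambda(x_t,z)$, $z\in\mathcal Z$. This is the channel of [3] with finitely many input values and no feedback.

Let $\ell_{\mathcal G}(a,b)=\frac12(a-b)^2$ and $\ell_{\mathcal P}(a,b)=a\ln(a/b)-a+b$. The *constant* of the component is

$$
\max_{P_X}\ \mathbb E\Big[\ell_{\mathcal G}\big(\beta(X),\mathbb E\beta(X)\big)+\sum_z\ell_{\mathcal P}\big(\lambda(X,z),\mathbb E\lambda(X,z)\big)\Big], \tag{2}
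$$

which we assume positive. The component is *continuous* if $\mathcal Z$ is empty.

### B. The broadcast problem

A transmitter drives two components with independent noises and constants $c=(c_1,c_2)$. Receiver $k\in\{1,\dots,K\}$ observes them at an SNR pair $s^k\in\mathbb R_+^2$.

The message is a uniformly distributed bit string, and a code maps it to a pair of inputs on $[0,T]$. Receiver $k$ must decode the prefix $M_k$ consisting of the first $\lfloor TR_k/\ln2\rfloor$ bits. We label the receivers so that $0=R_0\le R_1\le\dots\le R_K$. **No order is assumed among the pairs $s^k$.**

The capacity region $\mathcal C$ is the closure of the set of such vectors $R=(R_1,\dots,R_K)$ for which all error probabilities vanish along some sequence of codes with $T\to\infty$.

### C. Information surfaces

**Lemma 1** ([2], [17]). *Let $B_1,B_2$ be random elements of $L^2([0,T];\mathbb R^d)$ with finitely many values. Observe $\sqrt{s_i}B_i$ in independent white Gaussian noises, $i=1,2$, and let $I(s)$ be the mutual information between $(B_1,B_2)$ and the observation. Let $\hat B_i$ and $\Gamma_{ij}$ be the posterior means and cross-covariances. Then, on $\mathbb R_+^2$,*

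$$
\partial_iI=\tfrac12\mathbb E\|B_i-\hat B_i\|^2,\qquad \partial_i\partial_jI=-\tfrac12\mathbb E\|\Gamma_{ij}\|_{\rm HS}^2. \tag{3}
$$

*In particular, $I$ is concave and submodular, the latter meaning that $I(s\vee t)+I(s\wedge t)\le I(s)+I(t)$.*

*Proof.* The signals span a finite-dimensional space, and the first identity is the vector I-MMSE relation [2].

Realize observation $j$ as the process $\tau B_j+W_j(\tau)$, $\tau\le s_j$, where $W_j$ is a Brownian motion in that space. As $s_j$ increases, the filtering equation gives $d\hat B_i=\Gamma_{ij}\,d\widetilde W_j$, where $\widetilde W_j$ is the innovation. Itô's isometry gives the second identity.

Factor the posterior covariance as $\Gamma_{ij}=A_iA_j^{\mathsf T}$. Then $\|\Gamma_{ij}\|_{\rm HS}^2=\langle A_i^{\mathsf T}A_i,A_j^{\mathsf T}A_j\rangle_{\rm HS}$ is a Gram matrix, so the Hessian is negative semidefinite. Its off-diagonal entry is nonpositive, which gives submodularity. ∎

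**Definition 1.** Let $\mathcal F$ be the set of concave submodular functions $f:\mathbb R_+^2\to\mathbb R$ with $f(0)=0$ and

$$0\le f(s+t)-f(s)\le c\cdot t\qquad(s,t\in\mathbb R_+^2).$$

The set $\mathcal F$ is convex, and it is compact under locally uniform convergence. Put $Q=[0,c_1]\times[0,c_2]$. Every $f\in\mathcal F$ has a supergradient in $Q$ at every point: take a limit of gradients at interior points of differentiability.

For continuous components and a finitely valued input $X$, the *information surface* of $X$ is $f(s)=I(X;Y_s)/T$, where $Y_s$ is the output at SNR pair $s$. By (2), half the smoothing error of component $i$ is at most $c_iT$. Hence every information surface lies in $\mathcal F$. By averaging, so does $I(X;Y_s|M)/T$ for any finite $M$ independent of the noise.

We also use the standard superposition bound [6], [22, Ch. 8].

**Lemma 2.** *Consider a memoryless broadcast channel with finite input alphabet and outputs $Y^1,\dots,Y^K$, and let $(U,X)$ be finitely valued. Rates $R_1\le R_2=\dots=R_K=R$ lie in its capacity region if, for all $k\ge2$,*

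$$R_1\le I(U;Y^1),\qquad R\le I(U;Y^1)+I(X;Y^k|U),\qquad R\le I(X;Y^k).$$

## III. Main Results

### A. Calculation of the capacity region

**Definition 2.** A *grid design* of size $m$ consists of levels

$$0=x_0\le x_1\le\dots\le x_m\le c_1,\qquad 0=y_0\le y_1\le\dots\le y_m\le c_2,$$

and rates $r(i,j)\ge0$ for $1\le i,j\le m+1$. For a set $A$ of cells, $r(A)$ denotes its total rate. For $0\le I,J\le m$, let

$$L(I,J)=\{(i,j): i\le I\ \text{ or }\ j\le J\}.$$

The pair $(I,J)$ is *decodable at $s$* if, for all $0\le I'\le I$ and $0\le J'\le J$,

$$
r\big(L(I,J)\setminus L(I',J')\big)\le s_1(x_I-x_{I'})+s_2(y_J-y_{J'}). \tag{4}
$$

Each cell holds an independent sub-message. The $i$th time slot of component 1 carries rows $1,\dots,i$, and the $j$th slot of component 2 carries columns $1,\dots,j$. A receiver decodes its first $I$ rows and first $J$ columns.

Let $\mathcal R$ be the set of ordered rate vectors for which there are a grid design and pairs $(I_k,J_k)$, decodable at $s^k$, such that

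$$
R_k\le r\Big(\bigcap_{l\ge k}L(I_l,J_l)\Big),\qquad k=1,\dots,K. \tag{5}
$$

The set $\mathcal R$ depends on the components only through $c$.

**Theorem 1.** *For any two components, $\mathcal R\subseteq\mathcal C$. If both are continuous, the following are equivalent.*

- *(a) $R\in\mathcal C$.*
- *(b) There are $f_0,\dots,f_K\in\mathcal F$ such that, for each $k\ge1$,*

$$
f_{k-1}\le R_k-R_{k-1}+f_k\ \text{ on }\mathbb R_+^2,\quad\text{with equality at }s^k,\dots,s^K. \tag{6}
$$

- *(c) $R\in\mathcal R$, with a design of size $m=K$.*

Once the indices $(I_k,J_k)$ are fixed, conditions (4) and (5) are linear. The region is therefore computed by finitely many linear programs. It is bounded, and it is convex by time sharing, so it is a polytope.

The theorem also gives the capacity region of two white Gaussian channels with real inputs and average powers $2c_1$ and $2c_2$. The converse uses the input constraint only to bound the smoothing errors, and the alphabets $\{\pm\sqrt{2c_i}\}$ attain the region. Maximizing over orderings of the states then gives the variable-to-fixed capacity [14] of any finite-state slow fading law on these two channels.

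As an illustration, take $c=(1,1)$ and SNR pairs $(1,0)$, $(0,1)$ and $(\frac34,\frac34)$. Use $m=1$, $x_1=y_1=1$ and $r(1,1)=r(1,2)=r(2,1)=\frac12$. The pairs $(1,0)$, $(0,1)$ and $(1,1)$ are decodable at the respective receivers, and they give $R=(\frac12,1,\frac32)$. Receiver 1 obtains its prefix by also decoding a sub-message it did not request.

### B. Characterization of mutual information

**Theorem 2.** *For two continuous components, the closure of the set of information surfaces, over all $T$ and under locally uniform convergence, is $\mathcal F$.*

Thus the identities (3) account for all constraints among the information rates at any number of SNR pairs.

The construction also gives an operational meaning to the gap between filtering and smoothing. Let $\mathrm{cmmse}_i$ and $\mathrm{mmse}_i$ be the time-averaged filtering and smoothing errors of drift $i$, based on both outputs. The vector form of (1) gives

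$$
f(s)-s\cdot\nabla f(s)=\frac12\sum_{i=1}^2s_i\big(\mathrm{cmmse}_i(s)-\mathrm{mmse}_i(s)\big). \tag{7}
$$

Given any information surface and finitely many SNR pairs, Sections IV-A and IV-B produce one code in which each of these receivers decodes sub-messages of total rate arbitrarily close to (7).

### C. Arbitrary dimension and input alphabet

For one pattern of demands, no product structure is needed. Let $\mathcal X$ be finite, and let receiver $k$ observe $dY^k_t=\beta_k(X_t)\,dt+dW^k_t$, where the maps $\beta_k:\mathcal X\to\mathbb R^d$ are arbitrary. For a pair $(U,X)$, put

$$
v_k=\tfrac12\mathbb E\big|\beta_k(X)-\mathbb E\beta_k(X)\big|^2,\qquad e_k=\tfrac12\mathbb E\big|\beta_k(X)-\mathbb E[\beta_k(X)|U]\big|^2.
$$

**Theorem 3.** *Rates $R_1\le R_2=\dots=R_K=R$ lie in the capacity region if and only if some $(U,X)$ with $|\mathcal U|\le|\mathcal X|+K$ satisfies, for all $k\ge2$,*

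$$
R_1\le v_1-e_1,\qquad R\le v_1-e_1+e_k,\qquad R\le v_k. \tag{8}
$$

For $K=3$, this is the pattern of demands for which superposition coding can fail in discrete time [11].

### D. The effect of jumps

By Theorem 1, continuous components have the smallest capacity region among all components with the same constants. The inclusion can be strict, even though every receiver has the same individual capacity in both channels.

**Theorem 4.** *There are a continuous component, a pure jump component and three receivers for which $\mathcal C\ne\mathcal R$.*

## IV. Proofs

### A. From a surface to a grid design

Fix a square $D=[0,b]^2$ containing the SNR pairs under consideration. For $f\in\mathcal F$, define its *price function*

$$
p(q)=\max_{s\in D}\big[f(s)-s\cdot(c-q)\big],\qquad q\in Q. \tag{9}
$$

**Lemma 3.** *The function $p$ is nondecreasing and submodular, and $p(0)=0$. If $g\in Q$ is a supergradient of $f$ at $s\in D$ and $q=c-g$, then*

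$$
p(q)=f(s)-s\cdot g,\qquad p(q)-p(q')\le s\cdot(q-q')\quad\text{for all }q'\in Q. \tag{10}
$$

*Proof.* Monotonicity is clear. We have $p(0)=0$ because $f(s)\le s\cdot c$, with equality at $s=0$.

The supergradient inequality says that $s$ attains the maximum in (9) at $q$. Using the same $s$ as a candidate at $q'$ gives the rest of (10).

For submodularity, let $x\le x'$ and $y\le y'$. Let $s$ and $s'$ attain (9) at $(x,y)$ and $(x',y')$ respectively, and set

$$t=(s_1\vee s_1',\ s_2\wedge s_2'),\qquad t'=(s_1\wedge s_1',\ s_2\vee s_2').$$

These points lie in $D$, and $t+t'=s+s'$. Rearranging each coordinate gives

$$t\cdot(x',y)+t'\cdot(x,y')\ge s\cdot(x,y)+s'\cdot(x',y').$$

The pair $\{s,s'\}$ equals either $\{t,t'\}$ or $\{t\wedge t',t\vee t'\}$. In both cases $f(t)+f(t')\ge f(s)+f(s')$. Using $t$ and $t'$ as candidates in (9) therefore yields

$$p(x',y)+p(x,y')\ge p(x,y)+p(x',y').\qquad∎$$

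**Lemma 4.** *Let $p$ be a price function. For any levels as in Definition 2, put $p_{IJ}=p(x_I,y_J)$. There are rates $r\ge0$ such that $r(L(I,J))=p_{IJ}$ for all $I,J$. Moreover, if $i_1<\dots<i_n$ and $j_1>\dots>j_n$, then*

$$
r\Big(\bigcap_{a=1}^nL(i_a,j_a)\Big)=\sum_{a=1}^np_{i_aj_a}-\sum_{a=1}^{n-1}p_{i_{a+1}j_a}. \tag{11}
$$

*Proof.* For $1\le i,j\le m$, define

$$r(i,j)=p_{i,j-1}+p_{i-1,j}-p_{ij}-p_{i-1,j-1},$$

$$r(i,m+1)=p_{im}-p_{i-1,m},\qquad r(m+1,j)=p_{mj}-p_{m,j-1},$$

and set $r(m+1,m+1)=0$. These rates are nonnegative by Lemma 3.

The complement of $L(I,J)$ is $N(I,J)=\{(i,j):i>I,\ j>J\}$. Telescoping gives $r(N(I,J))=p_{mm}-p_{IJ}$. In particular the total rate is $p_{mm}$, and so $r(L(I,J))=p_{IJ}$.

Write $N_a=N(i_a,j_a)$. The indices $a$ for which a given cell lies in $N_a$ form an interval. Hence

$$\mathbf 1_{\bigcup_aN_a}=\sum_{a=1}^n\mathbf 1_{N_a}-\sum_{a=1}^{n-1}\mathbf 1_{N_a\cap N_{a+1}}.$$

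Since $N_a\cap N_{a+1}=N(i_{a+1},j_a)$, summing against $r$ and taking complements gives (11). ∎

### B. Achievability in Theorem 1

Fix a grid design and $\eta\in(0,\frac12)$. Give cell $(i,j)$ a sub-message of $\lfloor(1-\eta)Tr(i,j)/\ln2\rfloor$ bits.

*Slots.* On component 1, slot $i\le m$ lasts $T(x_i-x_{i-1})/c_1$. Its *index* is the collection of sub-messages in rows $1,\dots,i$. On component 2, slot $j\le m$ lasts $T(y_j-y_{j-1})/c_2$ and is indexed by columns $1,\dots,j$. Any remaining time carries a fixed letter.

*Signals.* Consider a slot with index set $\mathcal W$, and let $P$ attain (2) for its component. Divide the slot into intervals labelled by $\xi\in\mathcal X^{\mathcal W}$, with lengths proportional to $\prod_wP(\xi_w)$. On interval $\xi$, the signal with index $w$ takes the value $\xi_w$. At a uniformly chosen time, distinct signals are then independent with law $P$.

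*Tests.* Write $\bar\beta$ and $\bar\lambda(z)$ for the means under $P$. Jump types with $\bar\lambda(z)=0$ never occur and can be discarded. At SNR $\gamma$, let $\Lambda(w)$ be the log-likelihood ratio in this slot of signal $w$ against the process with drift $\sqrt\gamma\,\bar\beta$ and intensities $\gamma\bar\lambda$. Let $\alpha$ be the slot's level increment, $x_i-x_{i-1}$ or $y_j-y_{j-1}$.

If $w$ is sent, the likelihood formula gives

$$
\Lambda(w)=\gamma\int\Big[\ell_{\mathcal G}(\beta_w,\bar\beta)+\sum_z\ell_{\mathcal P}(\lambda_w,\bar\lambda)\Big]dt+\Delta=\gamma\alpha T+\Delta,
$$

where $\Delta$ is a centered stochastic integral with variance $O(T)$. This is the Doob–Meyer decomposition of [3] in the elementary case of deterministic inputs.

If $w'\ne w$ is sent, the Gaussian and Poisson exponential formulas and pairwise independence give

$$
\mathbb Ee^{\Lambda(w)}=\exp\left(\gamma\int\Big[(\beta_w-\bar\beta)(\beta_{w'}-\bar\beta)+\sum_z\frac{(\lambda_w-\bar\lambda)(\lambda_{w'}-\bar\lambda)}{\bar\lambda}\Big]dt\right)=1.
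$$

Say that $w$ *passes* if $\Lambda(w)\ge\gamma\alpha T-T^{2/3}$. By Chebyshev's inequality, the true index passes with probability $1-O(T^{-1/3})$. By Markov's inequality, a given false index passes with probability at most $\exp(-\gamma\alpha T+T^{2/3})$. Given the message, tests in different slots are independent.

*Decoding.* A receiver at $s$ with pair $(I,J)$ lists all assignments to the cells of $L(I,J)$ that pass in the first $I$ slots of component 1 and the first $J$ slots of component 2. The true assignment is listed with probability tending to one.

For a false assignment, let $I'\le I$ be largest such that rows $1,\dots,I'$ are correct. Define $J'\le J$ in the same way for columns. The assignment is correct on $L(I',J')$. It has a false index in slots $I'+1,\dots,I$ of component 1 and in slots $J'+1,\dots,J$ of component 2.

Put $\rho=r(L(I,J)\setminus L(I',J'))$. If $\rho=0$, there is no false assignment of this type. Otherwise, the expected number that are listed is at most

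$$
\exp\Big(T\big[(1-\eta)\rho-s_1(x_I-x_{I'})-s_2(y_J-y_{J'})\big]+2mT^{2/3}\Big). \tag{12}
$$

Under (4), this is at most $\exp(-\eta\rho T+2mT^{2/3})$, which tends to zero. There are finitely many types, so the receiver decodes $L(I,J)$ with vanishing error probability, uniformly in the message.

*Placing the bits.* The sets $G_k=\bigcap_{l\ge k}L(I_l,J_l)$ increase with $k$. Place the message bits first in $G_1$, then in $G_2\setminus G_1$, and so on, and set unused positions to zero. Receiver $k$ decodes all of $G_k$. By (5), it obtains a prefix of rate $(1-2\eta)R_k$ for large $T$. Letting $\eta\to0$ proves $\mathcal R\subseteq\mathcal C$, and in particular (c)$\Rightarrow$(a). ∎

### C. The converse in Theorem 1

*(a)$\Rightarrow$(b).* By compactness of $\mathcal F$, condition (b) defines a closed set of rates. It is therefore enough to consider a sequence of reliable codes of rate $R$.

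Let $M_0$ be constant and set $f_k^T(s)=I(X;Y_s|M_k)/T$. These functions lie in $\mathcal F$. The input is a function of the message, so the chain rule gives

$$
f_{k-1}^T(s)-f_k^T(s)=\frac1TI(M_k;Y_s|M_{k-1})\le R_k-R_{k-1}+o(1).
$$

For $l\ge k$, receiver $l$ decodes $M_k$. Fano's inequality therefore gives equality up to $o(1)$ at $s^l$. Passing to a subsequence along which all $f_k^T$ converge proves (6).

*(b)$\Rightarrow$(c).* Let $p_k$ be the price function of $f_k$. For each $l\ge1$, choose a supergradient $g^l\in Q$ of $f_l$ at $s^l$, and put $q^l=c-g^l$.

Summing (6) shows that, for $0\le k\le l$,

$$f_k\le R_l-R_k+f_l,\quad\text{with equality at }s^l.$$

Hence $g^l$ is a supergradient at $s^l$ of every $f_k$ with $k\le l$.

Summing (6) also shows that $f_0\le R_k+f_k$, with equality at $s^l$ for all $l\ge k$. By (9) and the first identity in (10), it follows that

$$
p_0\le R_k+p_k\ \text{ on }Q,\qquad p_0(q^l)=R_k+p_k(q^l)\ \text{ for }l\ge k. \tag{13}
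$$

Sort the first coordinates of $q^1,\dots,q^K$ to obtain $x_1,\dots,x_K$, and sort the second coordinates to obtain $y_1,\dots,y_K$. Choose $(I_l,J_l)$ so that $q^l=(x_{I_l},y_{J_l})$. On these common levels, let $r_k$ be the rates that Lemma 4 assigns to $p_k$. The design we use is $r_0$.

The inequality in (10), applied to $f_0$ at $s^l$, gives (4). Thus $(I_l,J_l)$ is decodable at $s^l$.

It remains to prove (5). Fix $k$. In the intersection $G_k=\bigcap_{l\ge k}L(I_l,J_l)$, only the coordinatewise minimal pairs matter. List the distinct minimal pairs as $(i_a,j_a)$, $a=1,\dots,n$, with $i_a$ increasing and $j_a$ decreasing.

Apply (11) to both $r_0$ and $r_k$. Each of the $n$ added terms is evaluated at some $q^l$ with $l\ge k$, where (13) gives $p_0-p_k=R_k$. At each of the $n-1$ subtracted terms, (13) gives $p_0-p_k\le R_k$. Therefore

$$r_0(G_k)-r_k(G_k)\ge nR_k-(n-1)R_k=R_k.$$

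Since $r_k\ge0$, this proves (5) and completes the proof of Theorem 1. ∎

### D. Proof of Theorem 2

Every information surface lies in the closed set $\mathcal F$. For the other inclusion, the common Lipschitz bound makes it enough to approximate a given $f\in\mathcal F$ at finitely many points.

At each such point $s$, choose a supergradient $g\in Q$ and put $q=c-g$. Choose levels that include the coordinates of all these $q$, with $(x_m,y_m)=c$. Obtain rates from Lemma 4, and use the code of Section IV-B with $\eta=0$. Its full message $M$ has entropy $Tp(c)-O(1)$.

*Upper bound.* Write $q=(x_I,y_J)$. The sub-messages in $L(I,J)$ have entropy at most $Tp(q)$. Given them, the input of component $i$ is known outside a time set of length $T(c_i-q_i)/c_i$. By (3) and (10),

$$\frac1TI(X;Y_s)\le p(q)+s\cdot(c-q)=f(s).$$

*Lower bound.* Use the list decoder with pair $(m,m)$. By (9), $p(q')+s\cdot(c-q')\ge f(s)$ for every $q'\in Q$. In particular, $p(c)\ge f(s)$. Thus (12) bounds the expected list size by

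$$\exp\big(T[p(c)-f(s)]+o(T)\big).$$

The list contains $M$ with probability tending to one. Fano's inequality for lists and Jensen's inequality give $H(M|Y_s)\le T[p(c)-f(s)]+o(T)$. Hence $I(X;Y_s)=I(M;Y_s)\ge Tf(s)-o(T)$. ∎

### E. Proof of Theorem 3

*Achievability.* Hold each input letter for time $\delta$. By the first identity in (3) at zero SNR, the resulting memoryless channel satisfies

$$I(X;Y^k)=\delta v_k+o(\delta),\qquad I(X;Y^k|U)=\delta e_k+o(\delta).$$

Subtracting gives $I(U;Y^1)=\delta(v_1-e_1)+o(\delta)$. Apply Lemma 2, divide by $\delta$ and let $\delta\to0$.

*Converse.* Given a reliable code, let $\tau$ be independent and uniform on $[0,T]$. Compute $v_k$ and $e_k$ for the letter $X_\tau$ and the auxiliary variable $U=(\tau,M_1,Y^1)$, where $Y^1$ is the entire output path of receiver 1. Put $F_k=I(X;Y^k|M_1)/T$.

Apply Lemma 1, conditionally on $M_1$, to the drift paths $\beta_1(X)$ and $\beta_k(X)$. After division by $T$, the resulting concave function has value $F_1$ and gradient $(e_1,e_k)$ at $(1,0)$. Its values at $(0,0)$ and $(0,1)$ are $0$ and $F_k$. The tangent plane at $(1,0)$ therefore gives

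$$F_1\ge e_1,\qquad F_k\le F_1-e_1+e_k.$$

By (3), we also have $I(X;Y^k)\le Tv_k$. Fano's inequality now gives, up to $o(1)$,

$$R_1\le v_1-F_1,\qquad R-R_1\le F_k,\qquad R\le v_k.$$

Combining the last two displays yields (8), up to $o(1)$.

By Carathéodory's theorem, $U$ can be replaced by a variable with at most $|\mathcal X|+K$ values while preserving the law of $X_\tau$ and all the $e_k$. The set of such joint laws is compact, which removes the $o(1)$ terms. ∎

### F. Proof of Theorem 4

Component 1 is continuous with drifts $\pm\sqrt2$, so $c_1=1$. Component 2 has $\mathcal X=\mathcal Z=\mathbb Z_n$, $\beta=0$ and $\lambda(x,z)=\mathbf 1\{x=z\}$, so $c_2=h:=\ln n$. Put $C=h\ln4$ and

$$s^2=(C,0),\qquad s^3=(0,\ln4),\qquad s^1=0.49\,(s^2+s^3).$$

*A bound on $\mathcal R$.* Let $(R_1,R,R)\in\mathcal R$. Theorem 1, applied to continuous components with the same constants, supplies functions satisfying (6). These give $f_1(s^2),f_1(s^3)\ge R-R_1$. By concavity and $f_1(0)=0$,

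$$0.98\,C\ge f_0(s^1)=R_1+f_1(s^1)\ge R_1+0.98\,(R-R_1).$$

Thus $R=C$ forces $R_1=0$. We show that $(0.6h,C,C)\in\mathcal C$ when $n$ is large.

*An input on one unit of time.* Let $\theta$ be uniform on $\mathbb Z_n$. Component 2 holds the letter $\theta$ throughout. On an initial interval of length $3/(4\ln4)$, component 1 sends the $\theta$th of $n$ orthogonal piecewise constant signals with values $\pm\sqrt2$. Afterwards it sends a fixed letter. The three receivers obtain the following information about $\theta$.

- Receiver 3 learns $\theta$ if a jump occurs, and learns nothing otherwise. It obtains $\frac34h$.
- At receiver 2, the log-likelihood ratio of the true signal against zero drift has mean $\frac34h$ and variance $\frac32h$. Thresholding at $\frac34h-h^{2/3}$ gives a list of expected size at most $1+e^{h/4+h^{2/3}}$, which contains $\theta$ with probability tending to one. As in Section IV-D, this receiver obtains at least $0.73h$ for large $n$. Fix such an $n$.
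- Receiver 1 sees a jump with probability $1-4^{-0.49}<\frac12$. Without a jump, $\theta$ remains uniform, and component 1 supplies at most $0.49\cdot\frac34h$. This receiver therefore obtains at most $\frac12(1+0.3675)h<0.69h$.

*Dithering.* Divide the unit interval into short cells on which all these signals are constant. In each cell, multiply the first input by an independent uniform sign, and shift the second by an independent uniform element of $\mathbb Z_n$. Let $U$ collect these signs and shifts, and let $X$ be the resulting input.

Given $U$, the dither can be undone. The quantities $I(X;Y^k|U)$ are therefore the three just bounded.

Without $U$, the letters in all cells are independent and uniform. A cell of length $\delta$ contributes $\delta\,s^k\cdot c+o(\delta)$ to $I(X;Y^k)$. As the cells shrink, $I(X;Y^k)$ thus tends to $0.98C$, $C$ and $C$ for $k=1,2,3$. In this limit, for $k=2,3$,

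$$I(U;Y^1)\ge0.98C-0.69h>0.6h,$$

$$I(U;Y^1)+I(X;Y^k|U)\ge0.98C+0.04h>C.$$

Lemma 2, applied to successive unit intervals, gives $(0.6h,C,C)\in\mathcal C$. ∎

## V. Concluding Remarks

For two white Gaussian components, the relations between information and estimation determine the broadcast problem with degraded message sets completely. Smoothing errors fix the slot boundaries, the gap (7) fixes how much each receiver decodes, and the conditional surfaces guarantee that the decoded sets overlap as the demands require.

Theorem 1 has definite limits. Lemmas 3 and 4 use the geometry of the plane and do not settle three or more components. The codes use unlimited bandwidth, so under a bandwidth constraint the region is only an outer bound. Feedback is not treated. The exact region with jumps also remains open: Theorem 4 shows that it is not determined by the constants (2), although Brownian and jump noise obey the same causal information formula.
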